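# The 4d $\mathcal N=1$ Cardy formula on all sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth of the coefficients of the 4d $\mathcal N=1$ superconformal index by comparing its Cardy limits on all sheets and at all roots of unity. We prove the second-sheet entropy, proportional to $(3c-2a)^{1/3}J^{2/3}$, for every Lagrangian $\mathcal N=2$ SCFT. For vector-like $\mathcal N=1$ theories it is only a lower bound, and it is strictly exceeded whenever $c-a$ is irrational. For $SU(N)$ SQCD we find the exact growth throughout the conformal window, together with a Hardy–Ramanujan formula for the coefficients. The growth is a maximum over Chern–Simons levels and depends on $\gcd(N,N_f)$. It exceeds the second-sheet value already for $SU(2)$ with five flavors.

## 1 Introduction

The superconformal index [1, 2] of a four-dimensional $\mathcal N=1$ theory is
$$
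\mathcal I(\omega_1,\omega_2)=\mathrm{Tr}\,(-1)^F p^{J_1+R/2}q^{J_2+R/2}=\sum_{j_1,j_2}\Omega(j_1,j_2)\,e^{-\omega_1j_1-\omega_2j_2},\tag{1.1}
$$
with $p=e^{-\omega_1}$ and $q=e^{-\omega_2}$. Because the $R$-charges are fractional, it is multivalued in $p$ and $q$. We label its sheets by
$$
\mathcal I_n(\omega_1,\omega_2)=\mathcal I(\omega_1-2\pi i n,\omega_2),\qquad n\in\mathbb Z .\tag{1.2}
$$
On the second sheet, $n=1$, the factor $(-1)^F$ is replaced by $e^{\pi iR}$.

Extending the $\mathcal N=4$ analysis of [3], Kim, Kim and Song [4] and Cabo-Bizet, Cassani, Martelli and Murthy [5] found that for small $\omega_i$ with $\mathrm{Im}(\omega_1\omega_2)>0$,
$$
\log\mathcal I_1\sim\frac{i\gamma\,(3c-2a)}{\omega_1\omega_2},\qquad \gamma\equiv\frac{16\pi^3}{27}.\tag{1.3}
$$
A Legendre transformation then gives the entropy. To state it, put $j=(j_1+j_2)/2$ and define $\mathcal C_{\rm eff}\ge0$ by
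$$
\limsup_{j\to\infty}\frac{\log^+|\Omega(j_1,j_2)|}{j^{2/3}}=2^{1/3}3^{1/2}\pi\;\mathcal C_{\rm eff}^{1/3}.\tag{1.4}
$$
The entropy formula of [4] is $\mathcal C_{\rm eff}=3c-2a$.

Formula (1.3) has since been extended to all orders in $\omega_i$ and explained by three-dimensional Chern–Simons theory [6–9]. It has also been recovered from the Bethe ansatz [10]. Ardehali and Hong [11] gave the general form of the expansion at arbitrary flavor holonomies. Other sheets and roots of unity are discussed in [5, 8, 9, 12].

Passing from (1.3) to (1.4) requires something more: the index must not be larger anywhere else near $|p|=|q|=1$. This has been tested numerically for $\mathcal N=4$ Yang–Mills theory [13, 14], which has only three sheets. We are not aware of a corresponding analysis for $\mathcal N=1$ theories, which can have arbitrarily many.

In this paper we carry out that comparison and prove three results.

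**A.** For $SU(N)$ SQCD with $\frac32N<N_f<3N$ and $g=\gcd(N,N_f)$,
$$
\boxed{\ \mathcal C_{\rm eff}=\frac9{16}\max_{\substack{k\in g\mathbb Z\\ N\le k<N_f}}\left[Nk\Big(1-\frac{k^2}{N_f^2}\Big)-\varepsilon_k\frac{3k}{N}\right]\ }\tag{1.5}
$$
Here $\varepsilon_k=1$ if $N$ and $N_f$ are odd and $k$ is even, and $\varepsilon_k=0$ otherwise. The term $k=N$ equals $3c-2a$. For even $NN_f$, it fails to be the maximum exactly when $N_f^2>3N^2+3Ng+g^2$.

**B.** Every vector-like gauge theory whose charged matter has $0<r<1$ obeys $\mathcal C_{\rm eff}\ge3c-2a$. If the $R$-symmetry is fixed by $a$-maximization and $c-a$ is irrational, the inequality is strict.

**C.** Every Lagrangian $\mathcal N=2$ SCFT with semisimple gauge group obeys $\mathcal C_{\rm eff}=3c-2a$.

In cases A and C we also obtain the asymptotics of $\Omega(j_1,j_2)$ itself, with its prefactor and oscillating phase, in (4.4).

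In all these theories (1.3) is correct, and the trivial holonomy dominates the second sheet as conjectured in [4]. What can fail is the dominance of that sheet. Since $|\Omega|$ bounds the number of BPS states from below, A and B also answer a question of [4]: the entropy found there is not always the true BPS entropy of an interacting SCFT.

Our proofs concern the integral (2.1), whose identification with the index of the fixed point is standard. For a general $\mathcal N=1$ gauge theory we obtain only the bounds (4.1).

Section 2 bounds the index uniformly and evaluates it on a class of sheets. Section 3 locates the dominant sheets. Section 4 extracts the degeneracies and completes the proofs of A, B and C.

## 2 Asymptotic index on a general sheet

Let $G=\prod_AG_A$ be compact, semisimple and simply connected. It has rank $\ell$, dimension $|G|$, Weyl group $W$ and maximal torus $\mathbb T=\mathfrak t/Q^\vee$. The chiral multiplets $\chi$ lie in irreducible representations $\mathbf R_\chi$ and have $R$-charges $0<r_\chi<2$. With $\omega_+=(\omega_1+\omega_2)/2$, the index is [15]
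$$
\mathcal I_n=\frac1{|W|}\int_{\mathbb T}du\;Z_V\prod_\chi\prod_{w\in\mathbf R_\chi}\Gamma\big(e^{2\pi i(nr_\chi/2+w(u))-r_\chi\omega_+}\big).\tag{2.1}
$$
The measure has total mass one, and
$$
Z_V=(p;p)^\ell(q;q)^\ell\prod_{\alpha>0}\theta(e^{2\pi i\alpha(u)};p)\,\theta(e^{-2\pi i\alpha(u)};q),
$$
$$
\theta(z;p)=(z;p)(p/z;p),\qquad \log\Gamma(z)=\sum_{l\ge1}\frac{z^l-(pq/z)^l}{l(1-p^l)(1-q^l)}.\tag{2.2}
$$

Long roots have squared length 2. Dynkin indices are defined by $\sum_ww(v)^2=2\sum_AT_A(\chi)|v_A|^2$, so the adjoint has $T_A=h_A$, the dual Coxeter number. Anomaly cancellation reads
$$
\sum_\chi\sum_ww(v)^3=0,\qquad\sum_\chi T_A(\chi)(1-r_\chi)=h_A.\tag{2.3}
$$
We call any integral (2.1) that equals the index a *presentation* of it. Dual theories give different presentations.

### 2.1 A uniform bound

As in [5, 16], the holonomy potential is built from
$$
\kappa(x)=\{x\}(1-\{x\})(1-2\{x\})=\frac3{\pi^3}\sum_{l\ge1}\frac{\sin2\pi lx}{l^3}.
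$$
We set
$$
V_n(u)=\frac98\sum_\chi\sum_w\kappa\Big(\frac{nr_\chi}2+w(u)\Big),\qquad \mathcal C_n=\max_uV_n(u).\tag{2.4}
$$
The normalization is such that $V_1(0)=\frac9{32}(\mathrm{Tr}R^3-\mathrm{Tr}R)=3c-2a$. We also need the function
$$
\lambda(t_1,t_2)=\mathrm{Re}\frac{i}{(1+it_1)(1+it_2)}=\cos\vartheta_1\cos\vartheta_2\sin(\vartheta_1+\vartheta_2),\qquad t_i=\tan\vartheta_i .
$$
It satisfies $|\lambda|\le3\sqrt3/8$, with equality only at $\vartheta_1=\vartheta_2=\pm\pi/6$.

**Lemma 1.** *Take a sequence $(\omega_1,\omega_2)$ with $\beta_i=\mathrm{Re}\,\omega_i\to0^+$, with $\beta_1/\beta_2$ bounded away from $0$ and $\infty$, and with arbitrary imaginary parts. Along a subsequence, one of the following holds.*

*(i) $\beta_1\beta_2\log|\mathcal I|\le o(1)$.*

*(ii) There are a fixed integer $m\ge1$, fixed real $t_i$, and integers $b_i$ which may vary, such that $m\omega_i=-2\pi ib_i+m\beta_i(1+it_i+o(1))$. In every presentation,*
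$$
\beta_1\beta_2\log|\mathcal I|\le\frac{\gamma}{m^3}\,|\lambda(t_1,t_2)|\;\mathcal C_{\pm(b_1+b_2)}+o(1),\tag{2.5}
$$
*where the sign is that of $\lambda$.*

*Proof.* Since $\prod_{k\ge1}(1+e^{-k\beta})\le e^{1/\beta}$, we have $\log|Z_V|\le O(1/\beta_1)$ uniformly in $u$.

For a chiral multiplet, $\beta_1\beta_2$ times the $l$-th term of (2.2) is
$$
\frac1{l^3}\cdot\frac{l\beta_1}{1-p^l}\cdot\frac{l\beta_2}{1-q^l}\cdot\big[z^l-(pq/z)^l\big].\tag{2.6}
$$
The two middle factors are bounded by $1+l\beta_i$. The bracket is bounded by $2e^{-l\min(r,2-r)(\beta_1+\beta_2)/2}$. Hence (2.6) is $O(l^{-3})$ uniformly, and limits may be taken term by term.

Pass to a subsequence on which $(1-p^l)/\beta_1$ and $(1-q^l)/\beta_2$ converge in $\mathbb C\cup\{\infty\}$ for every $l$. Both limits are finite exactly when both $l\,\mathrm{Im}\,\omega_i$ lie within $O(\beta_1)$ of $2\pi\mathbb Z$. The set of such $l$ is closed under sums and positive differences, so it is empty or consists of the multiples of some $m$. For all other $l$, (2.6) tends to zero. If the set is empty we have case (i).

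Otherwise $m\omega_i$ has the stated form. For $l=ml'$ the middle factors tend to $1/(1+it_i)$. With $n=b_1+b_2$, the bracket is $2i\sin\big(2\pi l'(nr/2+mw(u))\big)+o(1)$. Summing over $l'$ gives, uniformly in $u$,
$$
\beta_1\beta_2\sum_{\chi,w}\log\Gamma=\frac{i\gamma\,V_n(mu)}{m^3(1+it_1)(1+it_2)}+o(1).\tag{2.7}
$$
Taking real parts and using $-V_n(u)=V_{-n}(-u)$ gives (2.5). ∎

### 2.2 Cardy limit on a regular sheet

For a central element $u_*$, define
$$
s_\chi=\Big\{\frac{nr_\chi}2+w(u_*)\Big\},\qquad k_A=\sum_\chi T_A(\chi)(1-2s_\chi).\tag{2.8}
$$
The number $s_\chi$ does not depend on the weight $w\in\mathbf R_\chi$. We call the sheet $n$ **regular** if the following two conditions hold.

- The maxima of $V_n$ are central, and symmetries $u\to\pm u+\text{const}$ of the integrand permute them transitively. Their number is denoted $\nu_n$.
- At a maximum, all $s_\chi\ne0$ and all $k_A>h_A-1$.

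We take $\omega_i\to0$ with $|\arg\omega_i-\pi/6|\le\pi/12$ and with $|\omega_1/\omega_2|$ in a compact subset of $(0,\infty)$. The sign $\simeq$ denotes equality up to a factor $1+O(e^{-\delta/|\omega_1|})$, uniformly in this domain. Here and below $\delta$ denotes a positive constant. Define
$$
P(X)=\frac{X^3+\big(\pi^2-\frac14(\omega_1^2+\omega_2^2)\big)X}{6\omega_1\omega_2},\qquad X_\chi=i\pi(1-2s_\chi)+(r_\chi-1)\omega_+,\qquad\Delta=\omega_+-i\pi .
$$

The next statement is an explicit case of the expansion in [11], and its method follows [6, 9, 17]. We include the proof because we need uniformity and a nonvanishing prefactor.

**Lemma 2.** *On a regular sheet, $\mathcal I_n\simeq\nu_nS_ne^{\mathcal F_n}$, where*
$$
\mathcal F_n=\sum_\chi|\mathbf R_\chi|P(X_\chi)+|G|P(\Delta)+\frac{i\pi}{12}\,\frac{\omega_1^2+\omega_2^2}{\omega_1\omega_2}\sum_A|G_A|\Big(1-\frac{h_A}{k_A}\Big),\tag{2.9}
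$$
$$
S_n=\frac1{\mathrm{vol}\,Q^\vee}\prod_A\Big[k_A^{-\ell_A/2}\prod_{\alpha>0}2\sin\frac{\pi(\alpha,\rho_A)}{k_A}\Big]>0 .\tag{2.10}
$$
*Here $\ell_A$ and $\rho_A$ are the rank and Weyl vector of $G_A$.*

*Proof.* **Chiral multiplets.** Let $x\in[\epsilon,1-\epsilon]$ and $X=i\pi(1-2x)+(r-1)\omega_+$. The series (2.2) for $\log\Gamma(e^{2\pi ix-r\omega_+})$ is the sum of the residues, at the nonzero integers, of
$$
\frac{\pi e^{-tX}}{4t\,\sin(\pi t)\sinh(t\omega_1/2)\sinh(t\omega_2/2)}.
$$
The residue at $t=0$ is $-P(X)$. There are no other poles in the strip $|\mathrm{Im}\,t|\le H\equiv\pi\min_i\mathrm{Re}(1/\omega_i)$.

On the edges of the strip, $t\omega_i/2$ stays a fixed distance from $i\pi\mathbb Z$. Since $|r-1|<1$, the function is therefore $O(H^{-1}e^{-2\pi\epsilon H}e^{-\delta|\omega_1\mathrm{Re}\,t|})$ there. Closing the contour at large half-integer $\mathrm{Re}\,t$ gives
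$$
\Gamma(e^{2\pi ix-r\omega_+})\simeq e^{P(X)}.\tag{2.11}
$$

**Vector multiplets.** Write $u=u_*+v$ with $v$ small. The modular transformations of the eta and theta functions give
$$
Z_V\simeq\frac{(2\pi)^\ell}{(\omega_1\omega_2)^{\ell/2}}\exp\Big[|G|\mu-\frac{4\pi^2\omega_+}{\omega_1\omega_2}\sum_Ah_A|v_A|^2\Big]\prod_{\alpha>0}4\sinh\frac{2\pi^2\alpha(v)}{\omega_1}\sinh\frac{2\pi^2\alpha(v)}{\omega_2},
$$
where
$$
\mu=\frac{\omega_+}{12}-\frac{\pi^2\omega_+}{3\omega_1\omega_2}=P(\Delta)+\frac{i\pi}4+\frac{i\pi}{12}\,\frac{\omega_1^2+\omega_2^2}{\omega_1\omega_2}.
$$

**The Gaussian integral.** By (2.11), the matter contributes $\exp\sum_{\chi,w}P(X_\chi-2\pi iw(v))$. The terms linear in $v$ vanish because $G$ is semisimple. The cubic terms cancel by (2.3). The quadratic terms are
$$
-\frac{4\pi^2}{\omega_1\omega_2}\sum_A(i\pi k_A-h_A\omega_+)|v_A|^2 .
$$
Their $h_A$ part cancels against $Z_V$.

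For each simple factor, the remaining integral is the Chern–Simons matrix integral [18]:
$$
\begin{aligned}
&\frac{(2\pi)^\ell}{|W|(\omega_1\omega_2)^{\ell/2}}\int_{\mathfrak t}dv\;e^{-\frac{4\pi^3ik}{\omega_1\omega_2}|v|^2}\prod_{\alpha>0}4\sinh\frac{2\pi^2\alpha(v)}{\omega_1}\sinh\frac{2\pi^2\alpha(v)}{\omega_2}\\
&\qquad=k^{-\ell/2}\exp\Big[-\frac{i\pi|G|}4-\frac{i\pi|\rho|^2}{k}\,\frac{\omega_1^2+\omega_2^2}{\omega_1\omega_2}\Big]\prod_{\alpha>0}2\sin\frac{\pi(\alpha,\rho)}k .
\end{aligned}
$$
To check this, expand both products by the Weyl denominator formula, integrate each Gaussian, and resum by the same formula. Using $|\rho|^2=h|G|/12$ and $du=dv/\mathrm{vol}\,Q^\vee$ gives (2.9) and (2.10). The product is positive because $0<(\alpha,\rho)\le h-1<k$.

**Errors.** Rescale $v$ by $|\omega_1|$. The integral of the absolute value of the Gaussian integrand is then bounded, and the value of the integral is bounded away from zero. So the exponentially small errors in the integrand remain exponentially small after integration. Extending $v$ to all of $\mathfrak t$ costs $O(e^{-\delta/|\omega_1|^2})$.

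Outside fixed neighborhoods of the maxima, $V_n\le\mathcal C_n-\delta$. By (2.7) with $m=1$ and the bound on $Z_V$, this region is suppressed by a factor $e^{-\delta'/|\omega_1|^2}$. The $\nu_n$ maxima contribute equally. ∎

For integer levels, $S_n$ is the $S^3$ partition function of bosonic Chern–Simons theory at levels $k_A-h_A$. When $k_A=h_A$ it equals one, and for $n=1$ Lemma 2 reduces to the formula of [8].

Expanding (2.9) gives
$$
\mathcal F_n=\frac{i\gamma\,\mathcal C_n+B_n(\omega_1+\omega_2)}{\omega_1\omega_2}+i\Theta_n(\omega_1/\omega_2)+O(\omega_1),\tag{2.12}
$$
$$
B_n=\frac{\pi^2}{12}\Big[\sum_\chi|\mathbf R_\chi|(r_\chi-1)\big(1-3(1-2s_\chi)^2\big)-2|G|\Big].
$$
Here $i\Theta_n$ is the degree-zero part of (2.9). The function $\Theta_n(z)$ is a real linear combination of $1$ and $z+1/z$.

## 3 Saddle point analysis

We say that a theory has **dominant sheets of height** $\mathcal C>0$ if its $R$-charges are rational and its sheets split into two classes:

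- a nonempty class of regular sheets with $\mathcal C_n=\mathcal C$, which we call dominant;
- the remaining sheets, each of which has $\mathcal C_n<\mathcal C$ in at least one of finitely many presentations with rational $R$-charges.

We will establish this property for SQCD and for $\mathcal N=2$ theories.

The basic function is $\psi_s(x)=\kappa(s+x)+\kappa(s-x)$. It is even and periodic, and $\psi_{s+1/2}(x)=\psi_s(x+\frac12)$. For $0\le s\le\frac12$, direct evaluation gives
$$
D_s(x)\equiv2\kappa(s)-\psi_s(x)=\begin{cases}6(1-2s)x^2,&0\le x\le s,\\[2pt]3s(1-2s)-12s(\tfrac12-x)^2,&s\le x\le\tfrac12 .\end{cases}\tag{3.1}
$$
For $0<s<\frac12$, the function $D_s$ is strictly increasing on $[0,\frac12]$.

**Vector-like theories.** We call a theory vector-like if, at each value of the $R$-charge, the weights are symmetric under $w\to-w$. Suppose that $0<\{nr_\chi/2\}<\frac12$ for all charged $\chi$.

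By (3.1), $V_n$ is then maximal exactly where all $w(u)$ are integers. These points form the kernel of the matter representation. It is a finite central subgroup, and translations by it preserve the integrand. The sheet is therefore regular as soon as $k_A>h_A-1$ and no neutral multiplet has $s_\chi=0$.

If the charged matter has $0<r_\chi<1$, this applies to $n=1$, where $k_A=h_A$ by (2.3). So the second sheet is regular with $\mathcal C_1=3c-2a$. The dominance of the origin in theories of this kind goes back to [5].

**SQCD.** The quarks have $r=1-N/N_f\in(\frac13,\frac23)$, and
$$
V_n=\frac98N_f\sum_{i=1}^N\psi_{nr/2}(u_i),\qquad\sum_iu_i\in\mathbb Z .
$$
Define $k$ and $s$ by
$$
k\equiv nN\!\!\pmod{N_f},\qquad0<k\le N_f,\qquad s=\tfrac12(1-k/N_f).
$$
Every multiple of $g$ in this range occurs. Modulo one, $nr/2$ equals either $s$ or $s+\frac12$. We call the sheet *untwisted* in the first case and *twisted* in the second. In both cases (3.1) gives
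$$
\mathcal C_n\le\Phi(k)\equiv\frac94NN_f\,\kappa(s)=\frac9{16}Nk\Big(1-\frac{k^2}{N_f^2}\Big),\qquad\Phi(N)=3c-2a.\tag{3.2}
$$
Sheets with $k=N_f$ have $\mathcal C_n=0$. The others fall into three groups.

*(a) Sheets with $N\le k<N_f$ that are untwisted, or twisted with $N$ even.* The bound (3.2) is attained at a single central point, $u_i=0$ or $u_i=\frac12$ respectively. The level (2.8) is $k$. These sheets are regular, with $\mathcal C_n=\Phi(k)$.

*(b) Twisted sheets with $N\le k<N_f$ and $N$ odd.* Put $v_i=u_i-\frac12$, reduced to $[-\frac12,\frac12]$. Then $\sum_iv_i\in\frac12+\mathbb Z$, so $\sum_i|v_i|\ge\frac12$. Moreover
$$
V_n=\Phi(k)-\frac98N_f\sum_iD_s(|v_i|),\tag{3.3}
$$
and therefore $\mathcal C_n<\Phi(k)$.

If $N_f$ is even, the sheet $n+N_f$ is untwisted and has the same $k$, so the twisted sheet is subdominant.

If $N_f$ is odd, then $nr/2\in\frac1{N_f}\mathbb Z$, and a sheet is twisted exactly when $k$ is even. In that case $k-g\ge N$ is odd and belongs to an untwisted sheet. If $\Phi(k)\le\Phi(k-g)$, both the sheet and its entry in (1.5) are subdominant. We may therefore assume
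$$
3k^2-3kg+g^2<N_f^2,\qquad\text{which implies}\qquad s>\frac12\Big(1-\frac1{\sqrt3}-\frac g{2N_f}\Big).\tag{3.4}
$$
No odd integer lies strictly between $\frac32$ and $3$, so $N\ge3g$. Hence $k\ge4g$, and (3.4) gives $N_f\ge7g$ and $s>0.175$. For $N=5$ we have $g=1$ and $k\ge6$, so $N_f\ge11$ and $s>0.188$. For every odd $N\ge5$ it follows that
$$
s>\frac1N-\frac1{2N^2}.\tag{3.5}
$$

Consider the tangent line to $D_s$ at $x_0=1/(2N)<s$. It lies below $D_s$ on $[0,s]$ by convexity. Condition (3.5) says that it lies strictly below $D_s$ at $x=\frac12$. By concavity it lies below $D_s$ on $[s,\frac12]$ as well.

Summing this bound over $i$ gives $\sum_iD_s(|v_i|)\ge ND_s(x_0)$. Equality requires all $v_i=x_0$ or all $v_i=-x_0$. These two points are central and are exchanged by $u\to-u$. At them the quarks and antiquarks have $s_\chi=s\pm x_0$, and the level is again $k$. The sheet is regular, with
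$$
\mathcal C_n=\Phi(k)-\frac{27k}{16N}.\tag{3.6}
$$

For $N=3$, condition (3.4) leaves only $N_f=7$ and $k=4$. Some $|v_i|$ is at least $\frac16$, so the deficit in (3.3) is at least $\frac34$. This exceeds $\Phi(4)-\Phi(3)=\frac{81}{196}$. Both the sheet and its entry in (1.5) are again subdominant.

*(c) Sheets with $k<N$.* Here $\Phi(k)$ can exceed the right side of (1.5), but the Chern–Simons factor (2.10) vanishes. We control these cancellations by changing the presentation.

Rains' $A_n\leftrightarrow A_m$ transformation [19, section 4] is the index identity for Seiberg duality [15, 20]. It states that $\mathcal I$ equals the integral (2.1) for $SU(N_f-N)$ with $N_f$ flavors of $R$-charge $1-r$ and $N_f^2$ singlets of $R$-charge $2r$. Both sides are holomorphic for $\mathrm{Re}\,\omega_i>0$, so the identity holds on every sheet.

Put $y=1-k/N_f\in(r,1)$. The singlets have phase $y$ modulo one, and the dual quarks have phase $(1-y)/2$ modulo $\frac12$. In the magnetic presentation, (3.1) gives $\mathcal C_n\le\frac98N_f^2f(y)$, where
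$$
f(y)=\kappa(y)+2r\,\kappa\Big(\frac{1-y}2\Big)=y(1-y)\Big[1+\frac r2-\Big(2-\frac r2\Big)y\Big].
$$
One checks that
$$
\frac98N_f^2f(r)=\Phi(N),\qquad f(1)=0,\qquad f'(r)=\tfrac12(1-r)(2-9r+3r^2)<0 .
$$
The polynomial $f$ is a cubic with positive leading coefficient, and it is decreasing at $r$. It therefore has no local maximum in $(r,1)$, and $f(y)<f(r)$ there. All sheets with $k<N$ are subdominant.

Together, (a)–(c) show that SQCD has dominant sheets whose height is the right side of (1.5).

**$\mathcal N=2$ theories.** All $R$-charges equal $\frac23$, so there are three sheets. The matter is vector-like. Hence $V_0=0$, the sheet $n=1$ is regular with $\mathcal C_1=V_1(0)$, and $V_{-1}=-V_1$. It remains to prove that $V_1(u)+V_1(0)>0$ for all $u$.

From (3.1) we get $D_{1/3}(x)\le\frac13\sin^2\pi x$. For $x\le\frac13$ this follows from $\sin\pi x\ge\frac{3\sqrt3}2x$. For $x\ge\frac13$ it follows from $\cos\pi x\le\pi(\frac12-x)$. With $U=e^{2\pi iu}$, this yields
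$$
V_1(u)+V_1(0)\ge\frac3{32}\sum_\chi|\mathbf R_\chi|\,e_\chi,\qquad e_\chi=\frac79+\frac{\mathrm{Re}\,\mathrm{tr}_\chi U}{|\mathbf R_\chi|}\ge-\frac29 .\tag{3.7}
$$
Write $e_A$ for the value of $e_\chi$ in the adjoint of $G_A$.

Let $\chi$ be charged under $G_A$, with quadratic Casimir $K=T_A(\chi)|G_A|/|\mathbf R_\chi|$. Let $t_b$ be the generators of $G_A$ in $\mathbf R_\chi$, with $\sum_bt_b^2=K$. In the Hilbert–Schmidt norm,
$$
\sum_b\|Ut_bU^{-1}-t_b\|^2=\sum_b\|[U+1,t_b]\|^2\le4K\|U+1\|^2 .
$$
The left side is $2T_A(\chi)(|G_A|-\mathrm{tr}_{{\rm adj}_A}U)$. The right side is $8K(|\mathbf R_\chi|+\mathrm{Re}\,\mathrm{tr}_\chi U)$. Therefore
$$
e_A\ge\tfrac89-4e_\chi .\tag{3.8}
$$
Taking $\chi$ to be the adjoint itself gives $e_A\ge\frac8{45}>0$.

We also need $K\ge\frac38h$. Let $\xi\neq0$ be the highest weight and $\alpha_0$ the highest root. Then
$$
h(\xi,\alpha_0)=\sum_{\alpha>0}(\xi,\alpha)(\alpha,\alpha_0)\le(\xi,2\rho)+(\xi,\alpha_0),
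$$
because $(\alpha,\alpha_0)\le1$ for $\alpha\ne\alpha_0$. Since $(\xi,\alpha_0)\ge1$, we get $(\xi,2\rho)\ge h-1$ and $|\xi|^2\ge\frac12$. Thus $K=\frac12(\xi,\xi+2\rho)\ge\frac12(h-\frac12)\ge\frac38h$.

Conformality says that $\sum'_\chi T_A(\chi)=2h_A$, where the prime restricts the sum to chirals inside hypermultiplets. We can therefore rewrite the sum in (3.7) as
$$
{\sum_\chi}'\,|\mathbf R_\chi|\Big[e_\chi+\sum_A\frac{K_A(\chi)}{2h_A}e_A\Big].
$$
The bracket is positive if $e_\chi\ge0$. If $e_\chi<0$, then $\chi$ is charged, and by (3.8) the bracket is at least
$$
e_\chi+\tfrac3{16}\big(\tfrac89-4e_\chi\big)=\tfrac16+\tfrac14e_\chi>0 .
$$
So $n=1$ is the only dominant sheet, and its height is $3c-2a$.

## 4 Asymptotic entropy

### 4.1 Bounds for a general gauge theory

For any theory of the form (2.1), with rational or irrational $R$-charges,
$$
\sup_{n\ \rm regular}\mathcal C_n\ \le\ \mathcal C_{\rm eff}\ \le\ \max\Big(0,\ \sup_n\mathcal C_n\Big).\tag{4.1}
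$$
On the right, each $\mathcal C_n$ may be replaced by its minimum over finitely many presentations.

To prove this, note from (2.1) that (1.1) converges absolutely and has $j_i\ge0$. The number of exponent pairs with $j\le J$ grows polynomially in $J$.

For the upper bound, call the right side $\mathcal C$. Each term of (1.1) is a mean value over $\mathrm{Im}\,\omega_1$ and $\mathrm{Im}\,\omega_2$. Lemma 1 then gives
$$
|\Omega(j_1,j_2)|\,e^{-2\beta j}\le\sup_{\mathrm{Re}\,\omega_i=\beta}|\mathcal I|\le\exp\Big[\frac{\frac{3\sqrt3}8\gamma\,\mathcal C+o(1)}{\beta^2}\Big].
$$
Optimizing in $\beta$ gives $\log|\Omega|\le\big(\frac{3\sqrt3}2(\gamma\mathcal C)^{1/3}+o(1)\big)j^{2/3}$. Since $\frac{3\sqrt3}2\gamma^{1/3}=2^{1/3}3^{1/2}\pi$, this is the claim.

For the lower bound, insert (1.4) into (1.1) and maximize over $j$. For $\mathrm{Re}\,\omega=\beta$,
$$
|\mathcal I_n(\omega,\omega)|\le\sum|\Omega|\,e^{-2\beta j}\le\exp\Big[\frac{\frac{3\sqrt3}8\gamma\,\mathcal C_{\rm eff}+o(1)}{\beta^2}\Big].
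$$
On a regular sheet at $\arg\omega=\pi/6$, Lemma 2 shows that the left side has the same form with $\mathcal C_n$ in place of $\mathcal C_{\rm eff}$. This proves (4.1).

In a theory with dominant sheets, the two bounds coincide. Section 3 therefore proves (1.5), statement C, and the first part of statement B.

### 4.2 The degeneracies

Assume that the theory has dominant sheets of height $\mathcal C$. Let $M$ be a common denominator of all $r_\chi/2$ in the presentations used. The exponents satisfy $j_1\in\frac1M\mathbb Z$ and $j_1-j_2\in\mathbb Z$, and
$$
\Omega(j_1,j_2)=\frac1M\sum_{n\bmod M}e^{-2\pi inj_1}\int\frac{d\omega_1d\omega_2}{(2\pi i)^2}\;\mathcal I_n\,e^{\omega_1j_1+\omega_2j_2},\tag{4.2}
$$
where $\omega_i$ runs over $\beta_i+i[-\pi,\pi]$. We apply the circle method. Let $j\to\infty$ with $j_1/j_2$ in a compact subset of $(0,\infty)$, and set
$$
L=(\gamma\,\mathcal C\,j_1j_2)^{1/3},\qquad\Lambda=e^{i\pi/6}L,\qquad\beta_i=\frac{\sqrt3\,L}{2j_i}.
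$$

The major arcs are small fixed angular windows around $\arg\omega_1=\arg\omega_2=\pi/6$ on the dominant sheets $n$. We include their complex conjugates, which lie on the sheets $-n$.

Outside these windows the integrand is $O(e^{(3\sqrt3/2-\delta)L})$. If it were not, some sequence of points outside them would satisfy $\beta_1\beta_2\log|\mathcal I_n|\ge\frac{3\sqrt3}8\gamma\,\mathcal C-o(1)$. By Lemma 1, a subsequence would have $m=1$ and $t_1=t_2=\pm1/\sqrt3$, with $\pm n$ dominant. It would then eventually lie inside a window, which is a contradiction.

On a major arc we use Lemma 2 and put $\omega_i=\Lambda(1+\epsilon_i)/j_i$, so that $\epsilon_i\in e^{i\pi/3}\mathbb R$. By (2.12), the exponent is
$$
3\Lambda+\Lambda(\epsilon_1^2+\epsilon_1\epsilon_2+\epsilon_2^2)+\frac{B_n}\Lambda\big(j_1+j_2-j_1\epsilon_1-j_2\epsilon_2\big)+i\Theta_n(j_2/j_1),\tag{4.3}
$$
up to $O(j^{2/3}|\epsilon|^3+j^{1/3}|\epsilon|^2+|\epsilon|+j^{-1/3})$.

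The real part of the quadratic form is negative definite on the contour, and the Gaussian has width $j^{-1/3}$. The remainder thus produces a relative error $O(j^{-1/3})$. Integrating and adding the conjugate arcs, we obtain
$$
\boxed{\ \Omega(j_1,j_2)=\frac{L\,e^{\frac{3\sqrt3}2L}}{\sqrt3\,\pi M\,j_1j_2}\sum_{\substack{n\bmod M\\ \rm dominant}}\nu_nS_n\,e^{\frac{\sqrt3B_n(j_1+j_2)}{2L}}\Big[\cos\phi_n+O(j^{-1/3})\Big]\ }\tag{4.4}
$$
with
$$
\phi_n=\frac{3L}2-\frac{B_n(j_1+j_2)}{2L}-2\pi nj_1+\frac\pi6+\frac{B_n^2(j_1^2-j_1j_2+j_2^2)}{3L^3}+\Theta_n(j_2/j_1).
$$

The oscillating terms cannot cancel systematically. Take $j_1=j_2=J$ and keep the sheets with the largest $B_n$. Their sum has the form
$$
\mathrm{Re}\Big[e^{i\varphi(J)}\sum_nd_ne^{-2\pi inJ}\Big],\qquad d_n\ne0 .
$$
Distinct $n$ modulo $M$ give independent characters of $J$. So the inner sum is nonzero on some residue class of $J$ modulo one. On that class the phase $\varphi(J)=\frac32L+O(J^{1/3})$, a combination of $J^{2/3}$ and $J^{1/3}$, is equidistributed modulo $2\pi$ by Fejér's theorem. For a positive proportion of $J$ we conclude that
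$$
\log|\Omega(J,J)|=2^{1/3}3^{1/2}\pi\,\mathcal C^{1/3}J^{2/3}+O(J^{1/3}).\tag{4.5}
$$

For $\mathcal N=2$ theories, (4.4) has a single term. It has $M=3$, $S_1=1$ and $B_1=-\frac{8\pi^2}9a$.

### 4.3 SQCD

The function $\Phi$ is concave for $k>0$. For even $NN_f$, the second sheet therefore loses exactly when $\Phi(N+g)>\Phi(N)$, that is, when $N_f^2>3N^2+3Ng+g^2$. This completes the proof of A. The lowest ranks are as follows.

| $(N,N_f)$ | dominant $k$ | $3c-2a$ | $\mathcal C_{\rm eff}/(3c-2a)$ |
|---|---|---|---|
| $(2,4)$ | $2$ | $27/16$ | $1$ |
| $(2,5)$ | $3$ | $189/100$ | $8/7$ |
| $(3,5)$ | $3$ | $81/25$ | $1$ |
| $(3,6)$ | $3$ | $243/64$ | $1$ |
| $(3,7)$ | $3,\ 5$ | $405/98$ | $1$ |
| $(3,8)$ | $5$ | $4455/1024$ | $13/11$ |

For $SU(2)$ with five flavors, the dominant sheets are $n\equiv-1\pmod5$. They carry the Chern–Simons theory $SU(2)_1$, with $S_n=1/\sqrt2$. The entropy is $8.86\,J^{2/3}$, in place of $8.48\,J^{2/3}$. The extra growth is already present in the modified index $\mathcal I_1$ of [4], but in the region $\mathrm{Im}(\omega_1\omega_2)<0$.

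Now take $N\to\infty$ with $N/N_f\to x$ and $g/N\to0$. Formula (1.5) gives
$$
\frac{\mathcal C_{\rm eff}}{3c-2a}\longrightarrow\begin{cases}\dfrac{2}{3\sqrt3\,x(1-x^2)},&\frac13<x<\frac1{\sqrt3},\\[8pt]1,&\frac1{\sqrt3}\le x<\frac23 .\end{cases}
$$
The ratio approaches $3\sqrt3/4$ at the weakly coupled end of the window.

### 4.4 Irrational and nearly equal central charges

Consider a vector-like theory whose charged matter has $0<r_\chi<1$. By $a$-maximization [21] we mean that
$$
9\,\mathrm{Tr}R^2F=\mathrm{Tr}F\tag{4.6}
$$
for every anomaly-free flavor $U(1)$ that preserves the superpotential. Suppose that $c-a=-\frac1{16}\mathrm{Tr}R$ is irrational.

Choose a $\mathbb Q$-linear real function $\sigma$ on the rational span of $1$ and the $r_\chi$, with $\sigma(1)=0$ and $\sigma(\mathrm{Tr}R)\ne0$. Assign the charges $F_\chi=\sigma(r_\chi)$. The anomaly and superpotential constraints on the $r_\chi$ are linear with rational coefficients. Applying $\sigma$ to them shows that $F$ is a flavor symmetry. It has $\mathrm{Tr}F=\sigma(\mathrm{Tr}R)\ne0$.

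Any relation $\sum m_\chi r_\chi/2\in\mathbb Z$ with integer $m_\chi$ implies $\sum m_\chi F_\chi=0$. By Kronecker's theorem, the phases $nr_\chi/2$ therefore come arbitrarily close to $(r_\chi+tF_\chi)/2$ modulo one, for any real $t$.

For small $t$, the approximating sheets have $0<s_\chi<\frac12$ for charged matter and $s_\chi\neq0$ for neutral matter. Their levels tend to $h_A$, so they are regular by section 3. Using (4.1) and then (4.6),
$$
\mathcal C_{\rm eff}\ge\frac9{32}\Big[\mathrm{Tr}(R+tF)^3-\mathrm{Tr}(R+tF)\Big]=3c-2a-\frac{3t}{16}\mathrm{Tr}F+O(t^2).
$$
Choosing the sign of $t$ gives $\mathcal C_{\rm eff}>3c-2a$, which completes the proof of B.

An example is $SU(2)$ with one adjoint, three flavors and no superpotential. Here $a$-maximization gives $r_Q=(69-2\sqrt{889})/15$ and $r_{\rm adj}=\frac32(1-r_Q)$. Hence $c-a=(\sqrt{889}-27)/16$ is irrational.

The excess can also be of order $N^2$ when $a/c\to1$. Take $SU(N)$ with two adjoints $X,Y$, two flavors, and the superpotential $\tilde Q_1XQ_1+\tilde Q_2YQ_2$. The symmetry exchanging the two terms fixes
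$$
r_X=r_Y=\frac N{2N-1},\qquad r_Q=1-\frac{r_X}2 .
$$
Both $a$ and $c$ equal $\frac{27}{128}N^2+O(N)$.

The maximum of $\kappa$ is $1/(6\sqrt3)$, attained at $s_*=\frac12-\frac1{2\sqrt3}$. Choose $n\equiv1\pmod8$ with
$$
\frac n{4(2N-1)}=s_*-\frac14+O(1/N).
$$
Up to $O(1/N)$, the adjoints then have $s_\chi=s_*$ and the quarks have $s_\chi=(1-s_*)/2$. The level is $2N/\sqrt3+O(1)$, so this sheet is regular for large $N$. Its $\mathcal C_n$ agrees to order $N^2$ with the upper bound that follows from $\kappa\le\kappa(s_*)$. By (4.1),
$$
\mathcal C_{\rm eff}=\frac{\sqrt3}8N^2+O(N),\qquad\frac{\mathcal C_{\rm eff}}{3c-2a}\longrightarrow\frac{16}{9\sqrt3}>1 .
$$
We know of no supergravity dual for these theories. They show that $a\approx c$ alone does not guarantee that the large-spin degeneracies follow the entropy of the universal AdS$_5$ black hole.
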